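\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\act}{\mathrm{act}}
\newcommand{\pas}{\mathrm{pas}}
\newcommand{\mob}{\mathrm{mob}}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1.}}

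\title{The automorphism tower of a generic right-angled Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the transfinite automorphism tower of every non-cyclic right-angled Artin group $A_\Gamma$ with finite outer automorphism group and star-rigid defining graph. The height of the tower is finite, $\omega$, $\omega+1$ or $\omega^2$. All four possibilities occur, and a criterion involving the odd order symmetries of $\Gamma$ decides between them. For austere graphs, and hence for almost all graphs, the height is exactly $\omega+1$, and the outer automorphism groups at the finite stages are counted by reflections in the associated Coxeter group. By comparison, the tower of a non-abelian free group has height $1$.
\end{abstract}

\section{Introduction}

A finite simplicial graph $\Gamma$ with vertex set $V$ determines a \emph{right-angled Artin group} (RAAG) $A_\Gamma$, generated by $V$ subject to the relations that adjacent vertices commute. Free groups and free abelian groups are the extreme cases. A recurring question is how much of the rigidity of their automorphism groups survives in between.

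One measure of rigidity is the \emph{automorphism tower}. A centerless group $G$ embeds in $\Aut(G)$, which is again centerless. We may therefore put $G_0=G$ and $G_{\gamma+1}=\Aut(G_\gamma)$, taking unions at limit ordinals. By a theorem of Thomas \cite{T85} there is an ordinal $\gamma$ with $G_{\gamma+1}=G_\gamma$, and the least one is the \emph{height} of the tower. Fullarton \cite[Section 5]{F14} asked when the tower of a RAAG stops at $\Aut(A_\Gamma)$, and raised the problem of determining the whole tower. We solve this problem for a class that contains almost all graphs.

Call $\Gamma$ \emph{rigid} if $|V|>1$, the group $\Out(A_\Gamma)$ is finite, and $\Gamma$ is star-rigid in the sense of Huang \cite{H18}: no non-trivial symmetry fixes the star of a vertex pointwise. Let $H=\Aut(\Gamma)$, and let $O\leq H$ be generated by the elements of odd order. A vertex is \emph{active} if $O$ fixes it, and \emph{passive} otherwise. Let $\Delta$ be the graph whose vertices are the $O$-orbits in $V$, two distinct orbits being adjacent when \emph{no} edge of $\Gamma$ runs between them. A \emph{block} is the set of all vertices of $\Gamma$ lying in the $H$-translates of one component of $\Delta$.

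\begin{maintheorem}\label{main}
Let $\Gamma$ be rigid. The height of the automorphism tower of $A_\Gamma$ is
\begin{enumerate}[(i)]
\item finite, if $\Delta$ has no edges;
\item $\omega^2$, if some block contains passive vertices and exactly one $H$-orbit of active vertices;
\item $\omega+1$, if (ii) does not apply and some block contains at least two $H$-orbits of active vertices;
\item $\omega$, in all other cases.
\end{enumerate}
Each of the four cases occurs.
\end{maintheorem}

For example, the tower of the RAAG on an $n$-cycle, $n\geq5$, has height $\omega$ if $4$ divides $n$, and is finite otherwise. There is a graph on $16$ vertices for which the height is $\omega^2$.

Wielandt \cite{W39} proved that the tower of a finite centerless group is finite. Hulse \cite{Hul70} proved that the tower of a centerless polycyclic group is countable, and it is infinite already for the infinite dihedral group. Dyer and Formanek \cite{DF75} showed that non-abelian free groups of finite rank have height $1$; see also \cite{BV00}. For other RAAGs, earlier work concerns the step from $G_1$ to $G_2$. Fullarton \cite{F14} showed that $\Out(\Aut(A_\Gamma))$ can have arbitrarily large order. He conjectured that it is trivial when $\Gamma$ is \emph{austere}, meaning that $\Out(A_\Gamma)$ is finite and $H=1$. Bregman and Fullarton \cite{BF15} disproved this by finding at least $2^{|V|}$ elements, so the height is at least $2$ in that case. We know of no RAAG whose tower was previously shown to be infinite.

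Our proof identifies every term of the tower with an explicit group of automorphisms of the universal cover of the Salvetti complex. It combines Huang's theorem on quasi-isometries \cite{H17} with the harmonic map method for commensurators, which is due to Margulis (see \cite{GKM08} and \cite[Appendix A]{M06}). The tower then becomes a tower of normalizers, which we compute by linear algebra over $\Ft$. Passing to normalizers is a standard strategy, used by Thomas \cite{T85} and, for groups acting on rooted trees, by Bartholdi and Sidki \cite{BS06}. Ascending towers of lattices acting on these cube complexes were constructed in a different way by Hughes \cite{Hu21}.

In the austere case we can say more. Let $W_\Gamma$ be the right-angled Coxeter group on $\Gamma$.

\begin{maintheorem}\label{aust}
Let $\Gamma$ be austere with $|V|>1$, and let $(G_\gamma)$ be the automorphism tower of $A_\Gamma$. The height of the tower is exactly $\omega+1$. For $1\leq k<\omega$ we have $\Out(G_k)\cong(\Z/2)^{r_k}$, where $r_k$ is the number of reflections of length $2k+1$ in $W_\Gamma$. The group $\Out(G_\omega)$ is infinite, centerless and residually a finite $2$-group.
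\end{maintheorem}

Here $r_1$ is the number of ordered pairs of distinct non-adjacent vertices. So the automorphisms constructed in \cite[Section 4]{BF15} account for all of $\Out(\Aut(A_\Gamma))$. Almost all graphs have trivial symmetry group \cite{ER63} and give finite $\Out(A_\Gamma)$ \cite{CF12,D12}, which yields the following.

\begin{maincorollary}
The proportion of graphs $\Gamma$ on $n$ labelled vertices for which the automorphism tower of $A_\Gamma$ has height exactly $\omega+1$ tends to $1$ as $n\to\infty$.
\end{maincorollary}

\p{A caveat} We do not treat graphs with $\Out(A_\Gamma)$ infinite, or graphs that are not star-rigid. Star-rigidity is used once, at the end of the proof of Proposition~\ref{spatial}.

\p{Outline of the paper} Section 2 describes the group in which the tower will live. Theorem~\ref{main} is proved in Section 3 and Theorem~\ref{aust} in Section 4.

\section{Preliminaries}

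From now on $\Gamma$ is rigid, $A=A_\Gamma$, and $(G_\gamma)$ is the automorphism tower of $A$. We write $\lk(v)$ and $\st(v)$ for the link and star of $v\in V$. By the generating set of Servatius and Laurence \cite{S89,L95}, $\Out(A)$ is finite exactly when no star separates $\Gamma$ and there are no distinct $u,v$ with $\lk(v)\subseteq\st(u)$. In that case
\[G_1=\Aut(A)=A\rtimes(I\rtimes H),\]
where $I\cong(\Z/2)^V$ is generated by the inversions $\iota_v$. No vertex is adjacent to all the others, so $A$ is centerless.

For $S\subseteq V$, let $A_S=\langle S\rangle$ and let $R_S$ be the normal closure in $A$ of $\{v^2:v\in S\}$. Thus $W=W_\Gamma=A/R_V$. We regard $A$ as the vertex set of the universal cover $X$ of the Salvetti complex, a CAT(0) cube complex, with the word metric $d$ and word length $|\cdot|$. A \emph{standard flat} is a coset $xA_S$ with $S$ a clique; it is a \emph{standard line} if $|S|=1$. A bijection of $A$ is \emph{flat-preserving} if it maps each standard flat onto a standard flat.

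\begin{theorem}[{\cite{BKS08,H17}; see \cite[Section 1]{HK18}}]\label{huang}
If $\Out(A)$ is finite and $A\not\cong\Z$, then every quasi-isometry $A\to A$ is at bounded distance from a unique flat-preserving bijection.
\end{theorem}

\p{Sign functions} Let $\cG$ be the group of permutations $g$ of $A$ for which there is $h_g\in H$ such that
\[g(xv)=g(x)\,h_g(v)^{\pm1}\qquad(x\in A,\ v\in V).\]
These are flat-preserving automorphisms of $X$. The group $\cG$ contains $G_1$, with $A$ acting by left multiplication.

Let $\Omega$ be the set of pairs $[x,v]=(xA_{\st(v)},v)$; we call $v$ the \emph{type} of $[x,v]$. Let $\cF$ be the space of functions $\Omega\to\Ft$. The exponent in the formula above does not change when $x$ is replaced by $xv$, because $g$ is injective. Nor does it change when $x$ is replaced by $xa$ with $a\in\lk(v)$, because $av=va$. So it equals $(-1)^{\sigma_g[x,v]}$ for a \emph{sign function} $\sigma_g\in\cF$.

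The map $g\mapsto(g(1),h_g,\sigma_g)$ is a bijection $\cG\to A\times H\times\cF$. Indeed, a triple defines $g(x)$ if we read a word for $x$ letter by letter. The result is unaffected by the relations of $A$, and the resulting map is a covering of the simply connected $2$-skeleton of $X$. We write $m_f$ for the element with triple $(1,1,f)$. Each $g\in\cG$ is uniquely $ahm_f$ with $a\in A$, $h\in H$ and $f=\sigma_g$.

The group $\cG$ acts on $\Omega$ by $g[x,v]=[g(x),h_g(v)]$, so $\cF$ is a right $\Ft\cG$-module with $f\cdot g=f\circ g$. An expression such as $f(g-1)$ always refers to this module structure. Directly from the definition,
\begin{align}
\sigma_{gg'}&=\sigma_g\cdot g'+\sigma_{g'},\label{coc}\\
\sigma_{ugu^{-1}}\cdot u&=\sigma_g+\sigma_u(g-1).\label{conj}
\end{align}
For $S\subseteq V$, let $f^S$ be the part of $f$ supported on types in $S$, and let $F^S=\{f^S:f\in F\}$. Letters of $S$ are involutions in $A/R_S$, so
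\begin{equation}\label{flip}
m_f(x)\in R_S\,m_{f'}(x)\quad\text{whenever } f+f'\in\cF^S.
\end{equation}
In this situation $m_f$ and $m_{f'}$ have the same effect on any function fixed by $R_S$.

Let $\cF_W$ be the space of functions fixed by $R_V$. The group $\cG$ acts on $W$, and so on $\cF_W$, through a homomorphism $\cG\to W\rtimes H$. This is already onto on $G_1$, and its kernel is $\cG^\circ=\{g: g(1)\in R_V,\ h_g=1\}$. Hence every $G_1$-submodule $F\subseteq\cF_W$ is a $\cG$-submodule. For such an $F$, formula \eqref{coc} shows that
\[G(F)=\{g\in\cG:\sigma_g\in F\}\quad\text{and}\quad M(F)=\{m_f:f\in F\}\cong F\]
are groups, and $G(F)\cap\cG^\circ=R_VM(F)$. For $f\in\cF_W$, formula \eqref{conj} shows that $m_f$ conjugates $R_V$ into $A$. Evaluating at $y'=m_f(y)$ gives
\begin{equation}\label{sq}
m_f\,(yv^2y^{-1})\,m_f^{-1}=y'v^{\pm2}y'^{-1},\qquad y'\in R_Vy.
\end{equation}
So $m_f$ normalizes each $R_S$ and acts trivially on $H_1(R_V;\Ft)$.

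Finally, let $F_0=0$, let $F_1$ consist of the functions that depend only on the type, and put
\[F_{k+1}=\{f\in\cF_W: f(g-1)\in F_k\text{ for all }g\in G_1\}\quad(k\geq1),\qquad F_\omega=\bigcup_kF_k.\]
Then $G_1=G(F_1)$, and $F_1$ is the space of $A$-invariant functions. Since $G_1$ is finitely generated, each $F_k$ with $k<\omega$ is finite-dimensional. Each is the direct sum of its parts $F_k^\alpha$, where $\alpha$ runs over the $H$-orbits in $V$. For $f\in F_\omega$, let $\ell(f)$ be the least $k$ with $f\in F_k$.

\section{Proof of Theorem A}

We first show that automorphisms of the groups we will meet are induced by elements of $\cG$.

\begin{prop}\label{spatial}
Let $G_1\leq G\leq\cG$, and suppose that
\begin{enumerate}[(a)]
\item for each $g\in G$, the function $\sigma_g$ is fixed by a finite index subgroup of $A$;
\item $G$ has a normal subgroup $N\geq A$, each finite subset of which lies in a subgroup containing $A$ with finite index.
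\end{enumerate}
Then conjugation gives an isomorphism $N_\cG(G)\to\Aut(G)$.
\end{prop}

\begin{proof}
An element of $\cG$ that centralizes a finite index subgroup of $A$ moves points a bounded distance, so it is trivial by Theorem~\ref{huang}. This gives injectivity. By (a) and \eqref{conj}, each $g\in G$ conjugates a finite index subgroup of $A$ into $A$. Thus $G$ commensurates $A$.

Let $\theta\in\Aut(G)$. Put $G'=\{g\in G:h_g=h_{\theta(g)}=1\}$, a subgroup of finite index, and let $A'=A\cap G'$ and $N'=N\cap G'$. Fix $v\in V$. Let $\cT_v$ be the tree dual to the hyperplanes of $X$ labelled $v$, and let $G'$ act on it through $\theta$. The group $\theta(G')$ contains a finite index subgroup of $A$, and $v$ has a non-neighbor. So the action is minimal and \emph{non-elementary}: there are two hyperbolic elements with no common endpoint.

\emph{Step 1: $A'$ acts non-elementarily.} If $A'$ contains a hyperbolic element, then some $G'$-conjugate of it has different endpoints, and a power of that conjugate lies in $A'$. Otherwise the finitely generated group $A'$ fixes a point, and by (b) every element of $N'$ is elliptic. Then $N'$ fixes a point or a unique end. Being normal in $G'$, it acts trivially on $\cT_v$.

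Now suppose that $g\in\cG$ has $h_g=1$ and preserves each halfspace labelled $v$. If $a\notin\st(v)$, the hyperplane dual to an edge $(x,xa)$ is the only one separating the hyperplanes dual to $(x,xv)$ and $(xa,xav)$. So $g$ also preserves each halfspace labelled $a$. By induction the same holds for all labels in the component $S$ of $v$ in the complement of $\Gamma$. Then $g$ acts on $A=A_S\times A_{V\setminus S}$ through the second coordinate alone, and commutes with $v$. It follows that $\theta^{-1}(v)$ centralizes $A'$, which is impossible.

\emph{Step 2: the stabilizer of $1$ in $G'$ fixes a point of $\cT_v$.} For $B\leq A'$ of finite index, consider the $B$-equivariant maps $f\colon A\to\cT_v$. They are Lipschitz, and they form a complete CAT(0) space isometric to $\cT_v^{[A:B]}$. Define
\[E_B(f)=\sum_{x\in B\backslash A}\ \sum_{y\in A}(4|V|)^{-d(x,y)}\,d_{\cT_v}(f(x),f(y))^2.\]
This is finite, convex and lower semicontinuous. Its sublevel sets are bounded by Step 1, so it attains its minimum.

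The minimizer is unique. Along a geodesic $(f_t)$ joining two minimizers, convexity forces every distance $d_{\cT_v}(f_t(x),f_t(y))$ to be constant in $t$. By Step 1, some three points $f_0(x_i)$ span a non-degenerate tripod. The center of the tripod on the $f_t(x_i)$ is a vertex depending continuously on $t$, so it is constant. A point moving along a geodesic of a tree at constant distance from a fixed point is stationary. Hence $f_t(x_1)$ is stationary, and then so is every $f_t(y)$.

If $B_1\leq B$ is normal of finite index, uniqueness makes the minimizer for $B_1$ equivariant under $B$, so it is also the minimizer for $B$. Therefore all finite index subgroups of $A'$ have the same minimizer $f$. Given $g\in G'$, choose $B$ with $g^{-1}Bg\leq A'$. The map $x\mapsto\theta(g)^{-1}f(g(x))$ is the minimizer for $g^{-1}Bg$, so it equals $f$. Thus $f$ is $G'$-equivariant, and the stabilizer of $1$ fixes $f(1)$.

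\emph{Step 3.} The metric $d$ is the sum of the distances in the trees $\cT_v$. So $\theta$ takes the stabilizer of $1$ in $G$ to a group with bounded orbits, and the same holds for $\theta^{-1}$. Consequently $q(x)=\theta(x)(1)$ is a quasi-isometry of $A$, with coarse inverse $x\mapsto\theta^{-1}(x)(1)$, and $qg$ is at bounded distance from $\theta(g)q$ for each $g\in G$. Let $\varphi$ be the flat-preserving bijection close to $q$. By uniqueness in Theorem~\ref{huang}, $\varphi g=\theta(g)\varphi$.

It remains to see that $\varphi\in\cG$. Being a quasi-isometry, $\varphi$ preserves the dimension of standard flats. The stabilizer in $G$ of a standard line induces its full isometry group, because $G\geq G_1$. So the restriction of $\varphi$ to a standard line is a bijection $\Z\to\Z$ normalizing the infinite dihedral group, and is therefore an isometry. At each $x\in A$, the map $\varphi$ permutes the labels of the lines through $x$ by some $h_x\in H$. Considering standard flats of dimension at most $2$ shows that $h_x$ and $h_{xv}$ agree on $\st(v)$. By star-rigidity they are equal, so $\varphi\in\cG$.
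\end{proof}

\p{Symmetries of odd order} We write $\act$ and $\pas$ for the sets of active and passive vertices. Let $D$ be the normal closure of $O$ in $G_1$. Let $L$ be the normal closure in $A$ of $R_\pas$ and the elements $v\,h(v)^{-1}$, for $v\in V$ and $h\in O$. In $A/L$, letters from different blocks commute. In $A$ itself, an active vertex commutes with every vertex outside its block. Put
\[\cE=\{f\in\cF: f(d-1)\in F_1^\pas\text{ for all }d\in D\}.\]

\begin{lemma}\label{odd}
\begin{enumerate}[(a)]
\item $D$ is generated by the elements of odd order in $G_1$. Each $d\in D$ has $h_d\in O$ and $\sigma_d\in F_1^\pas$, and acts trivially on $A/L$. Moreover $D\cap A=L$.
\item Each $f\in\cE$ is fixed by $R_\pas$. If $w$ is active with block $B$, then $f^{\{w\}}$ is fixed by $D$ and by $R_{V\setminus B}$.
\item If $u\in\cG$ normalizes $D$, then $\sigma_u\in\cE$ and $\cE\cdot u=\cE$.
\end{enumerate}
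\end{lemma}

\begin{proof}
An element of odd order in $G_1$ preserves a cube of $X$, and by averaging over $\Ft$ it fixes a vertex of that cube. So it is conjugate into $I\rtimes H$, and by averaging again into $O$. The three stated properties of $d$ define a normal subgroup of $G_1$ containing $O$. In particular $D\cap A\leq L$.

Let $D^0=\{d\in D:h_d=1\}$, a normal subgroup of $G_1$. The $O$-orbit of a passive vertex $v$ has at least three points, since $O$ has no subgroup of index $2$. Choose $h,h'\in O$ with $v$, $h(v)$, $h'(v)$ distinct. Then $v\,h(v)^{-1}=[v,h]$ and $\iota_v\iota_{h'(v)}=[\iota_v,h']$ lie in $D^0$, and their commutator is $v^{\pm2}$. Thus $R_\pas\leq[D^0,D^0]$ and $L\leq D$. This proves (a).

For $f\in\cE$, the map $d\mapsto f(d-1)$ is a homomorphism $D^0\to F_1$, so it kills $R_\pas$. It takes values in $F_1^\pas$ on all of $D$, and $O$ fixes $w$, so $f^{\{w\}}$ is $D$-invariant. Thus $x\mapsto f[x,w]$ is a function on $A/L$. It is right invariant under $A_{V\setminus B}\leq A_{\st(w)}$, whose image in $A/L$ is normal. This proves (b). Part (c) follows from \eqref{conj}, (a) and the $\cG$-invariance of $F_1^\pas$.
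\end{proof}

Two consequences will be used repeatedly. First, by (b) and \eqref{flip},
\begin{equation}\label{pass}
\text{if $p\in\cE^\pas$, then $m_p$ acts trivially on $\cE$ and $m_p^2=1$.}
\end{equation}
Second, suppose that $G\leq\cG$ is reached from $G_1$ by an ascending series whose factors have no odd torsion. Then all elements of odd order in $G$ lie in $G_1$, so $N_\cG(G)$ normalizes $D$. We will check that each term of the tower has this form.

Let $\cP$ be the set of $f\in\cE$ that are fixed by a normal subgroup of $2$-power index in $A$. Equivalently, $f\in\cE$ is killed by a power of the augmentation ideal of $\Ft A$.

\begin{lemma}\label{poly}
Let $G_1\leq G\leq\cG$. Suppose that $G$ normalizes $D$, and that $A$ is subnormal of $2$-power index in $G^0=\{g\in G:h_g=1\}$. Then each $f\in\cP$ generates a finite-dimensional $G$-submodule of $\cP$, on which $G$ acts unipotently modulo $F_1^\pas$. Also $F_\omega=\cP\cap\cF_W$.
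\end{lemma}

\begin{proof}
The function $f$ is fixed by a subnormal subgroup of $2$-power index in $G^0$. The normal core in $G$ of such a subgroup still has $2$-power index in $G^0$, and it fixes the module generated by $f$. Modulo $F_1^\pas$ the group $D$ acts trivially, and $G/G^0D$ is a quotient of the $2$-group $H/O$. So $G$ acts through a finite $2$-group, hence unipotently.

Taking $G=G_1$ gives $\cP\cap\cF_W\subseteq F_\omega$. Conversely, $A$ acts unipotently on $F_k$. The group $G_1$ acts on $F_1^\act$ through $H/O$, so it acts unipotently on $F_k/F_1^\pas$. Elements of odd order then act trivially on this quotient, so $F_k\subseteq\cP$.
\end{proof}

Explicit members of $\cP$ come from coefficients of the Magnus expansion. Let $c_1,\dots,c_n,c$ be $O$-orbits, with consecutive terms adjacent in $\Delta$, except that we allow $c_i=c_{i+1}$ when this orbit is a single vertex. For $y\in V$, let $U_y$ be the $(n+1)\times(n+1)$ matrix over $\Ft$ with entry $1$ in position $(i,i+1)$ whenever $y\in c_i$, and zeros elsewhere. If $y,y'$ are adjacent, then either $U_y=U_{y'}$ or $U_yU_{y'}=U_{y'}U_y=0$. Also $U_y^2=0$ unless $y$ is repeated consecutively in the sequence. So $y\mapsto1+U_y$ defines a representation of $A/L$.

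Let $e(c_1,\dots,c_n;c)$ take $[x,v]$ to the top right entry of the image of $x$ if $v\in c$, and to $0$ otherwise. This is well defined because $c_n\cap\st(v)=\emptyset$. It is $D$-invariant and lies in $\cP$. It is fixed by $R_S$ if no vertex of $S$ is repeated consecutively. For $n\geq1$ and $y\in V$,
\begin{equation}\label{der}
e(c_1,\dots,c_n;c)(y-1)=\begin{cases}e(c_2,\dots,c_n;c)&\text{if }y\in c_1,\\0&\text{otherwise.}\end{cases}
\end{equation}
Its value at $[y_1\cdots y_j,v]$, for $j\leq n$ and $y_i\in V$, is $1$ exactly when $j=n$, each $y_i\in c_i$, and $v\in c$. So distinct sequences give linearly independent functions.

Walking back and forth along an edge of $\Delta$ shows that $F_\omega^c$ is infinite-dimensional whenever $c$ is not isolated in $\Delta$. This applies to every active vertex $w$, since $w$ has a non-neighbor $v$ and is then adjacent to nothing in the $O$-orbit of $v$.

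\p{The finite stages} The next lemma is our main tool for showing that a sign function lies in $\cF_W$.

\begin{lemma}\label{raise}
Let $F=F_k$ with $1\leq k\leq\omega$, and let $f\in\cF$ satisfy $f(g-1)\in F$ for all $g\in G(F)$. Then $\lambda(s)=f(m_s-1)$ is a linear map $F\to F$. For each $H$-orbit $\alpha\subseteq V$, either $R_\alpha$ fixes $f$ and $\lambda(F^\alpha)=0$, or
\[\ell(\lambda(s))>\ell(s)\quad\text{for all non-zero }s\in F^\alpha.\]
\end{lemma}

\begin{proof}
The map $\nu(g)=f(g-1)$ is a cocycle $G(F)\to F$. The group $R_VM(F)$ acts trivially on $F$. So $\nu$ is a homomorphism on it, and $\nu(g^{-1}xg)=\nu(x)\cdot g$ for $x\in R_VM(F)$ and $g\in G_1$. In particular $\lambda$ is linear. If $R_\alpha$ fixes $f$, then $\lambda(F^\alpha)=0$ by \eqref{flip}.

Suppose not. Then $i=\ell(\nu(w^2))$ is positive and independent of $w\in\alpha$, and $\nu(R_\alpha)\subseteq F_i$. For $s\in F^\alpha$ and $g\in G_1$ we have $g^{-1}m_sg\in R_\alpha m_{s\cdot g}$, by \eqref{coc} and \eqref{flip}. So $\lambda\colon F^\alpha\to F/F_i$ is $G_1$-equivariant.

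Let $t\in F_1^\alpha$ be non-zero. The automorphism $m_t\in I$ inverts some $w\in\alpha$, so $w^{-1}m_tw=w^{-2}m_t$. Hence $\lambda(t)(w-1)=\nu(w^2)\notin F_{i-1}$, and therefore $\lambda(t)\notin F_i$.

Now let $s\in F^\alpha$ have $\ell(s)=n\geq1$. There is a product $\xi$ of $n-1$ factors $g-1$, with $g\in G_1$, such that $t=s\xi$ is a non-zero element of $F_1^\alpha$. If $\lambda(s)$ were in $F_n$, then $\lambda(s)\xi$ would be in $F_1\subseteq F_i$, and so would $\lambda(t)$ be in $F_i$. Thus $\ell(\lambda(s))>n$.
\end{proof}

\begin{prop}\label{finite}
For $1\leq k\leq\omega$ we have $G_k=G(F_k)$, and for finite $k$ we have $\Out(G_k)\cong F_{k+1}/F_k$. The tower has finite height if and only if $\Delta$ has no edges.
\end{prop}

\begin{proof}
Assume inductively that $G_k=G(F_k)$, and that the factors between $G_1$ and $G_k$ are $2$-groups. By Proposition~\ref{spatial}, $G_{k+1}=N_\cG(G_k)$. Let $u\in G_{k+1}$. Then $\sigma_u\in\cE$, so $R_\pas$ fixes $\sigma_u$. By \eqref{conj}, $\sigma_u(g-1)\in F_k$ for all $g\in G_k$.

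Let $\alpha$ be an $H$-orbit of active vertices. Since $F_\omega^\alpha$ is infinite-dimensional, the series $F_j^\alpha$ is strictly increasing. So some $s\in F_k^\alpha$ has $\ell(s)=k$, and Lemma~\ref{raise} shows that $R_\alpha$ fixes $\sigma_u$. Hence $\sigma_u\in\cF_W$, which gives $\sigma_u\in F_{k+1}$.

Conversely, $\cG$ acts trivially on $F_{k+1}/F_k$. So by \eqref{coc}, $\sigma$ induces a surjective homomorphism $G(F_{k+1})\to F_{k+1}/F_k$ with kernel $G_k$. Thus $G_{k+1}=G(F_{k+1})$, and the induction continues. Taking unions gives $G_\omega=G(F_\omega)$.

If $\Delta$ has an edge, then $F_\omega$ is infinite-dimensional and no finite stage is the last. If it has none, then every vertex is passive and $A/L$ is abelian, hence finite. So $D$ has finite index in $G_1$. It is finitely generated and has finitely many orbits on $\Omega$, so $\cE\supseteq F_\omega$ is finite-dimensional.
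\end{proof}

In particular, Lemma~\ref{poly} applies to each $G_k$ with $1\leq k<\omega$, and $\cP$ is a $G_\omega$-module.

\p{The limit stage} Write $M=M(F_\omega)$ and $G_\omega^\circ=R_VM$. For an $H$-orbit $\alpha$, let $\cN_\alpha=R_\alpha M(F_\omega^\alpha)$, a normal subgroup of $G_\omega$.

\begin{lemma}\label{div}
If $\alpha$ is active, then $[\cN_\alpha,A]=\cN_\alpha$. Consequently, a homomorphism from $G_\omega$ to a residually nilpotent group that kills $M(F_\omega^\pas)$ also kills $G_\omega^\circ$.
\end{lemma}

\begin{proof}
As $[\iota_w,w]=w^{-2}$, the group $[\cN_\alpha,A]$ contains $R_\alpha$. So it suffices to show, for $w\in\alpha$, that $F_\omega^{\{w\}}$ has no non-zero $A$-coinvariants. By Lemmas~\ref{odd} and~\ref{poly}, this space is spanned by the indicator functions of the $\Lambda$-orbits on $A/A_{\st(w)}$, where $\Lambda\geq R_VL$ ranges over the normal subgroups of $2$-power index in $A$.

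The space is infinite-dimensional, so each $\Lambda$ contains another such subgroup $\Lambda'$ with more orbits. By homogeneity, every $\Lambda$-orbit splits into the same number of $\Lambda'$-orbits, and this number is a power of $2$ greater than $1$. So the indicator function of a $\Lambda$-orbit is a sum of an even number of translates of one function, and it vanishes in the coinvariants.

It follows that $\cN_\alpha$ lies in every term of the lower central series of $G_\omega$. Finally, $R_\pas$ lies in the normal closure of $M(F_\omega^\pas)$.
\end{proof}

Let $J$ be the augmentation ideal of $\Ft R_V$, and put $P_j=\{f\in\cP:fJ^{j+1}=0\}$. These are $G_\omega$-submodules with $P_0=F_\omega$ and union $\cP$.

\begin{lemma}\label{degree}
For $j\geq1$, the group $M$ acts trivially on $P_j/P_{j-1}$.
\end{lemma}

\begin{proof}
By \eqref{sq}, each $m\in M$ acts trivially on $J/J^2$, and so on $J^j/J^{j+1}$. For $f\in P_j$ and $\xi\in J^j$ we get $fm\xi=f(m\xi m^{-1})m=f\xi m=f\xi$, because $f\xi\in\cF_W$.
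\end{proof}

By Proposition~\ref{spatial}, $G_{\omega+1}$ is the group $T=N_\cG(G_\omega)$. Put
\[\cS=\{f\in\cE:f(g-1)\in F_\omega\text{ for all }g\in G_\omega\}.\]
Then $\cS\subseteq\cP$ and $\cS\cap\cF_W=F_\omega$. By \eqref{conj} and Lemma~\ref{odd}(c),
\begin{equation}\label{T}
T=\{u\in\cG:\sigma_u\in\cS\text{ and }\sigma_{u^{-1}}\in\cS\}.
\end{equation}
To see that some $f\in\cE$ lies in $\cS$, it is enough to check the defining condition for $g\in A\rtimes H$. Indeed, $f$ then lies in $P_1$, and Lemma~\ref{degree} deals with $g\in M$.

For $f\in\cS$, let $\lambda_f(s)=f(m_s-1)$. For $H$-orbits $\alpha,\beta$, let $\lambda_f^{\beta\alpha}\colon F_\omega^\alpha\to F_\omega^\beta$ be the corresponding component of $\lambda_f$. Lemma~\ref{raise}, applied to $f^\beta$, gives a dichotomy:
\begin{equation}\label{dich}
\begin{gathered}
\text{either $R_\alpha$ fixes $f^\beta$ and $\lambda_f^{\beta\alpha}=0$,}\\
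\text{or $\lambda_f^{\beta\alpha}$ strictly increases $\ell$ and is injective.}
\end{gathered}
\end{equation}
By Lemma~\ref{odd}(b), the first alternative holds if $\alpha$ is passive, or if $\beta$ is active and $\alpha$ lies in a different block.

Let $K$ be the group of elements of $T$ of the form $m_f$. Then $T=G_\omega K$ and $K\cap G_\omega=M$. Since $K\leq\cG^\circ$, we have $[K,G_\omega]\leq G_\omega^\circ$. By \eqref{conj}, an element $m_f\in K$ acts by conjugation on $M\cong F_\omega$ as the operator $1+\lambda_f$. Let $Q$ be the group of operators induced by $K$ on $F_\omega/F_\omega^\pas\cong F_\omega^\act$.

Call an active vertex \emph{pinned} if its block contains only one $H$-orbit of active vertices, and \emph{mobile} otherwise. Let $\mob$ be the set of mobile vertices.

\begin{lemma}\label{ops}
\begin{enumerate}[(a)]
\item The action of $K$ on $F_\omega$ has kernel $M$. Both $T/G_\omega\cong K/M$ and $Q$ are residually finite $2$-groups.
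\item Let $m_f\in K$ and let $\beta$ be active. If $\lambda_f^{\beta\alpha}=0$ for all $\alpha\neq\beta$, then $f^\beta\in F_\omega$. In particular, $f^\beta\in F_\omega$ whenever $\beta$ is pinned.
\item Let $\alpha\neq\beta$ be $H$-orbits in the same block, with $\alpha$ active. There is an involution $m_f\in K$ for which $\lambda_f^{\beta\alpha}$ is the only non-zero component of $\lambda_f$.
\item The center of $Q$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\lambda_f=0$, then $f\in\cS\cap\cF_W=F_\omega$ by \eqref{dich}. Next suppose that $s$ vanishes on all $[x,v]$ with $|x|<n$. Then $m_s$ fixes the ball of radius $n$, so $\lambda_f(s)$ vanishes on all $[x,v]$ with $|x|\leq n$. So $K$ acts unipotently on the finite quotients of $F_\omega$, and of $F_\omega^\act$, obtained by restricting functions to balls. These quotients separate points.

(b) Suppose that $\lambda_f^{\beta\beta}\neq0$. The $\beta$-part of $s+\lambda_f(s)$ is $s^\beta+\lambda_f^{\beta\beta}(s^\beta)$. By \eqref{dich}, it is either zero or has $\ell\geq2$. So $1+\lambda_f$ is not surjective, a contradiction. Hence $R_V$ fixes $f^\beta$.

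(c) Choose a path $c_0,\dots,c_n$ in $\Delta$ with $c_0=\{w\}\subseteq\alpha$ and $c_n\subseteq\beta$. Let $f$ be the sum of the functions $e(c_0',c_0',c_1',\dots,c_{n-1}';c_n')$ over the distinct $H$-translates $(c_i')$ of this path. Then $f$ is $H$-invariant, and by \eqref{der} we have $f(y-1)\in F_\omega$ for all $y\in V$. So $f\in\cS$. The function $f$ is supported on $\beta$ and fixed by $R_{V\setminus\alpha}$. By \eqref{der} and linear independence, $f(w^2-1)=f(w-1)^2\neq0$. Finally $f\cdot m_f=f$ by \eqref{flip}, so $m_f$ is an involution and lies in $T$ by \eqref{T}.

(d) Let $1+\lambda$ be central in $Q$, and suppose that $\lambda^{\beta\alpha}\neq0$ for distinct active orbits $\alpha,\beta$. These lie in one block. By (c) there is $1+\mu\in Q$ such that $\mu^{\alpha\beta}$ is the only non-zero component of $\mu$. Then $(\mu\lambda)^{\beta\beta}=0$, whereas $(\lambda\mu)^{\beta\beta}=\lambda^{\beta\alpha}\mu^{\alpha\beta}$ is injective. So all off-diagonal components vanish, and $\lambda=0$ by (b).
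\end{proof}

\p{The later stages} Let $Y=\cS^\pas$. By \eqref{pass} and \eqref{T}, $Y$ is the set of $p\in\cF^\pas$ with $m_p\in T$. Formulas \eqref{coc} and \eqref{pass} give
\begin{equation}\label{transport}
\sigma_{g^{-1}m_pg}=p\cdot g\qquad(p\in\cE^\pas,\ g\in T),
\end{equation}
so $Y$ is $T$-invariant.

Let $Z$ be the set of $f\in\cP^\pas$ fixed by $R_\mob$. This is a $G_\omega$-module. By Lemma~\ref{ops}(b) and \eqref{flip}, each element of $K$ acts on $Z$ as some element of $M$ does. So $T$ acts on $Z$ through the image of $G_\omega$. Define
\[Z_0=F_\omega^\pas,\qquad Z_{\gamma+1}=\{f\in Z:f(g-1)\in Z_\gamma\text{ for all }g\in G_\omega\},\]
with unions at limit ordinals. Note that $Z_1=Y\cap Z$. For $\gamma\geq1$ let
\[T_\gamma=\{tm_z:t\in T,\ z\in Z_\gamma\}=\{g\in\cG:\sigma_g\in\sigma(T)+Z_\gamma\}.\]
By \eqref{coc} and \eqref{pass} this is a group, and $T_1=T$. Its sign functions lie in $\cP$, and those supported on passive types form the space $Y+Z_\gamma$. Hence $T_{\gamma+1}=T_\gamma$ if and only if $Z_{\gamma+1}=Z_\gamma$.

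\begin{prop}\label{later}
For every ordinal $\gamma\geq1$ we have $G_{\omega+\gamma}=T_\gamma$.
\end{prop}

\begin{proof}
By \eqref{conj} and \eqref{pass}, $T_\gamma$ is normal in $T_{\gamma+1}$, and the quotient is generated by commuting involutions. Together with Lemma~\ref{ops}(a), this shows that $N_\cG(T_\gamma)$ normalizes $D$.

Let $N=\{g\in T_\gamma:\sigma_g^\act\in F_\omega\}$. Each $g\in N$ is $g_0m_p$ with $g_0\in G_\omega$ and $p\in\cP^\pas$, and acts on $\cE$ as $g_0$ does. Since $\sigma_u^\act\in\cS$ for $u\in T_\gamma$, formula \eqref{conj} shows that $N$ is normal. We have $T_\gamma=NK$, and by \eqref{dich} the group $K\cap N$ is the kernel of $K\to Q$. This gives a surjection $\kappa\colon T_\gamma\to Q$ with kernel $N$.

Given a finite subset of $N$, Lemma~\ref{poly} provides a finite $k$ and a finite-dimensional $G_k$-submodule $E\subseteq\cP^\pas$, containing $F_k^\pas$, such that all its sign functions lie in $F_k^\act\oplus E$. The elements of $\cG$ with sign function in this space form a group containing $A$ with finite index. So Proposition~\ref{spatial} applies to $T_\gamma$.

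By induction, it remains to show that every $u\in N_\cG(T_\gamma)$ lies in $T_{\gamma+1}$. We may assume that $u=m_f$, and we know that $f\in\cE$.

\emph{Step 1: we may assume that $f\in\cE^\pas$.} Let $\psi(g)=\kappa(ugu^{-1})$ for $g\in T_\gamma$. By \eqref{conj} and \eqref{pass}, $\psi$ kills every $m_p\in T_\gamma$ with $p\in\cE^\pas$. By Lemma~\ref{div} it therefore kills $G_\omega^\circ$, so $\psi(G_\omega)$ commutes with $\psi(K)$. Now $u$ normalizes the group $\{g\in T_\gamma:g(1)=1,\ h_g=1\}$, whose elements are the products $km_z$ with $k\in K$ and $z\in Z_\gamma$. Hence $\psi(K)=Q$, and $\psi(G_\omega)=1$ by Lemma~\ref{ops}(d).

Thus $uG_\omega u^{-1}\leq N$, and \eqref{conj} gives $f^\act\in\cS$. In the same way $\sigma_{u^{-1}}^\act\in\cS$. By \eqref{pass} we have $u=u_0m_{f^\pas}$ with $u_0=m_{f^\act}$, and then $\sigma_{u_0^{-1}}=\sigma_{u^{-1}}^\act$. So $u_0\in T$ by \eqref{T}, and we replace $u$ by $u_0^{-1}u$.

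\emph{Step 2: $f(g-1)\in Z$ for all $g\in G_\omega$.} For $g\in T$, the element $g^{-1}ugu\in T_\gamma$ has sign function $f(g-1)$, by \eqref{transport}. Hence
\begin{equation}\label{inYZ}
f(g-1)\in Y+Z_\gamma\qquad(g\in T).
\end{equation}
In particular $f\in\cP$. Reducing modulo $Z$ gives a cocycle $\chi\colon T\to(Y+Z)/Z$. The group $G_\omega$ acts trivially on the target. So $\chi$ is a homomorphism on $G_\omega$, with $\chi(k^{-1}gk)=\chi(g)\cdot k$ for $k\in K$. It kills $M(F_\omega^\pas)$ by \eqref{pass}, and so it kills $G_\omega^\circ\geq[K,G_\omega]$ by Lemma~\ref{div}. Thus $\chi(G_\omega)$ is fixed by $K$.

It now suffices to show that $K$ fixes no non-zero element of $(Y+Z)/Z$. Let $p\in Y\setminus Z$. Some mobile orbit $\beta$ has $R_\beta$ not fixing $p$, so $\lambda_p$ is injective on $F_\omega^\beta$. Choose another active orbit $\alpha$ in the block of $\beta$. Let $\varepsilon\in K$ be the involution from Lemma~\ref{ops}(c), acting as $1+\mu$. Then $\mu^2=0=\mu\lambda_p$. By \eqref{transport}, the element $m_{p\cdot\varepsilon}=\varepsilon m_p\varepsilon$ acts as
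\[(1+\mu)(1+\lambda_p)(1+\mu)=1+\lambda_p+\lambda_p\mu.\]
So $\lambda_{p(\varepsilon-1)}=\lambda_p\mu$ is non-zero on $F_\omega^\alpha$. As $\alpha$ is mobile, $p(\varepsilon-1)\notin Z$.

\emph{Step 3: $f\in Y+Z$.} Let $r\colon A\to A$ be the retraction killing the pinned vertices. It commutes with $I\rtimes H$, so it extends to an endomorphism of $G_1$ with $r(D)\leq D$. It also induces a map $[x,v]\mapsto[r(x),v]$ of $\Omega$. Put $p=f\circ r$. For $g\in G_1$,
\[p(g-1)=\big(f(r(g)-1)\big)\circ r.\]
Composition with $r$ preserves $\cP$ and carries $Z$ into $\cP\cap\cF_W=F_\omega$. By Step 2 it follows that $p\in\cS^\pas=Y$. We claim that $f+p\in Z$.

Let $w$ be mobile with block $B$, and put $f_w=f(w^2-1)$. For $x\in A$ we have $f(x-1)\in Z$, so
\begin{equation}\label{fw}
fx(w^2-1)=f_w.
\end{equation}
Let $y$ be pinned. Write $x=x_2x_1d$ with $x_2\in A_{V\setminus B}$, $x_1\in A_B$ and $d\in L$. The function $f_wx_2x_1(d-1)$ lies in $F_1$, so $y-1$ kills it. Also $w$ commutes with $x_2$, and $y$ commutes with $A_B$. Therefore
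\[f_wx(y-1)=f(w^2-1)x_2x_1(y-1)=fx_2(y-1)(w^2-1)x_1=0,\]
because $fx_2(y-1)\in Z$. So the kernel of $r$ fixes $f_w$, that is, $f_w\circ r=f_w$. By \eqref{fw}, $px(w^2-1)=f_w\circ r=f_w$ for all $x\in A$. Hence $f+p$ is fixed by every $xw^2x^{-1}$, which proves the claim.

Finally, let $z=f+p$. For $g\in G_\omega$, \eqref{inYZ} gives $z(g-1)\in(Y+Z_\gamma)\cap Z=Z_\gamma$. So $z\in Z_{\gamma+1}$ and $u=m_pm_z\in T_{\gamma+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{finite} gives (i), and shows that the height is at least $\omega$ in the other cases.

Suppose that the condition in (ii) holds. We first show by induction that $Z\cap P_j\subseteq Z_{\omega\cdot j}$, the case $j=0$ being clear. Let $f\in Z\cap P_{j+1}$. By Lemmas~\ref{poly} and~\ref{degree}, its image modulo $Z\cap P_j$ generates a finite-dimensional module on which $G_\omega$ acts unipotently. So $f\in Z_{\omega\cdot j+n}$ for some finite $n$. It follows that $Z_{\omega^2}=Z$.

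For the lower bound, the condition in (ii) gives a pinned vertex $w$ adjacent in $\Delta$ to a passive $O$-orbit $c$. By Lemma~\ref{div}, $w^2$ lies in every term of the lower central series of $G_\omega$. So $w^2-1$ lies in every power of the augmentation ideal of $\Ft G_\omega$, and
\[Z_{\omega\cdot(j+1)}(w^2-1)\subseteq Z_{\omega\cdot j}.\]
Therefore $(w^2-1)^{j+1}=(w-1)^{2j+2}$ kills $Z_{\omega\cdot j}$. The function $e(w,\dots,w;c)$, with $2j+2$ copies of $w$, lies in $Z$, and by \eqref{der} it is not killed. So $Z_\gamma\neq Z$ for all $\gamma<\omega^2$, and the series stabilizes exactly at $\omega^2$. By Proposition~\ref{later} the height is $\omega+\omega^2=\omega^2$.

Now suppose that the condition in (ii) fails. The block $B$ of a pinned vertex then consists of active vertices, so $A=A_B\times A_{V\setminus B}$. Functions supported on passive types do not depend on the $A_B$-coordinate. Hence $Z\subseteq\cF_W$, so $Z=Z_0$ and $G_{\omega+2}=G_{\omega+1}$. If there is a mobile vertex, then $K\neq M$ by Lemma~\ref{ops}(c), and the height is $\omega+1$. If there is none, each $m_f\in K$ has $f^\act\in F_\omega$ by Lemma~\ref{ops}(b), and $f^\pas\in Z=Z_0$. Then $K=M$ and the height is $\omega$.

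It remains to give examples. The $n$-cycle is rigid for $n\geq5$, and $O$ is its group of rotations of odd order. If $n=2^em$ with $m$ odd, there are $2^e$ orbits of $O$, arranged cyclically. So (i) holds for $e\leq1$. For $e\geq2$ the graph $\Delta$ has an edge and $H$ is transitive on $V$, so (iv) holds. Austere graphs with $|V|>1$ satisfy (iii), as we explain in Section 4.

For (ii), take a $10$-cycle with vertices $b_j$ ($j\in\Z/10$). Add vertices $a_i$ ($i\in\Z/5$), joining $a_i$ to $b_{2i}$ and $b_{2i+3}$, and add a vertex $w$ joined to every $a_i$. This graph has girth $5$ and minimal valence $3$, so there are no distinct $u,v$ with $\lk(v)\subseteq\st(u)$. Its symmetries fix $w$, the only vertex of valence $5$, and so preserve the cycle and its pairing. They act on indices by $j\mapsto j+2t$ and $j\mapsto2t+1-j$. So $H$ is dihedral of order $10$, acts simply transitively on the $b_j$, and acts faithfully on the $a_i$. Every star other than $\st(w)$ contains some $b_j$, so the graph is star-rigid. Deleting the star of $w$, of $a_0$ or of $b_0$ leaves a connected graph, so the graph is rigid. Here $O\cong\Z/5$ fixes only $w$, and $w$ is not adjacent to the passive vertices $b_j$. Thus (ii) holds.
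\end{proof}

\section{Proof of Theorem B}

Let $\Gamma$ be austere with $|V|>1$. It is rigid, every vertex is active and forms its own $H$-orbit, and $\Delta$ is the complement of $\Gamma$. Since $\Delta$ has no isolated vertex, every block contains at least two orbits. The height is therefore $\omega+1$, by Theorem~\ref{main}(iii).

There are no passive vertices, so $\Out(G_\omega)=K/M=Q$. By Lemma~\ref{ops}, this group is non-trivial, centerless and residually a finite $2$-group. A non-trivial finite $2$-group has non-trivial center, so $Q$ is infinite.

By Proposition~\ref{finite}, it remains to compute $\dim F_{k+1}/F_k$. Let $\mathfrak a$ be the augmentation ideal of $\Ft W$, and let $W_{\st(v)}$ be the image of $A_{\st(v)}$ in $W$. The space $\cF_W$ is dual to the left $\Ft W$-module
\[U=\bigoplus_{v\in V}\Ft[W/W_{\st(v)}].\]
As $H=1$, the subspace $F_k$ is the annihilator of $\mathfrak a^kU$. So $F_{k+1}/F_k$ is dual to $\mathfrak a^kU/\mathfrak a^{k+1}U$.

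For $y\in W$ with reduced word $v_1\cdots v_n$, let $x_y=(1+v_1)\cdots(1+v_n)$. This does not depend on the reduced word, since any two differ by commutations. It equals $y$ plus shorter terms, so the $x_y$ form a basis of $\Ft W$. Because $(1+v)^2=0$, the product $x_yx_v$ is $x_{yv}$ if $|yv|>|y|$, and is zero otherwise. Hence $\mathfrak a^k$ is spanned by the $x_y$ with $|y|\geq k$. Also
\[\Ft[W/W_{\st(v)}]=\Ft W\Big/\sum_{a\in\st(v)}\Ft W\,x_a\]
has as a basis the images of those $x_y$ for which no reduced word for $y$ ends in $\st(v)$.

Thus $\dim F_{k+1}/F_k$ is the number of pairs $(y,v)$ such that $|y|=k$ and $y$ is the shortest element of $yW_{\st(v)}$. The centralizer of $v$ in $W$ is $W_{\st(v)}$, and for such a pair the expression $yvy^{-1}$ is reduced. So $(y,v)\mapsto yvy^{-1}$ is a bijection onto the reflections of length $2k+1$. This completes the proof. \qed

\p{Remark} For any rigid graph, an element of $F_2/F_1$ is an $H$-invariant family of homomorphisms $\chi_v\colon A\to\Ft$, one for each $v\in V$, with $\chi_v$ vanishing on $\st(v)$. By Proposition~\ref{finite}, $\Out(\Aut(A_\Gamma))\cong(\Z/2)^n$, where $n\geq1$ is the number of $H$-orbits of ordered pairs of distinct non-adjacent vertices. So the tower of a rigid graph never stops at $\Aut(A_\Gamma)$.

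\begin{thebibliography}{99}
\small

\bibitem{BS06} L.~Bartholdi and S.~Sidki, The automorphism tower of groups acting on rooted trees, \emph{Trans. Amer. Math. Soc.} 358 (2006).

\bibitem{BKS08} M.~Bestvina, B.~Kleiner and M.~Sageev, The asymptotic geometry of right-angled Artin groups, I, \emph{Geom. Topol.} 12 (2008).

\bibitem{BF15} C.~Bregman and N.~J.~Fullarton, Infinite groups acting faithfully on the outer automorphism group of a right-angled Artin group, arXiv:1507.04359.

\bibitem{BV00} M.~Bridson and K.~Vogtmann, Automorphisms of automorphism groups of free groups, \emph{J. Algebra} 229 (2000).

\bibitem{CF12} R.~Charney and M.~Farber, Random groups arising as graph products, \emph{Algebr. Geom. Topol.} 12 (2012).

\bibitem{D12} M.~Day, Finiteness of outer automorphism groups of random right-angled Artin groups, \emph{Algebr. Geom. Topol.} 12 (2012).

\bibitem{DF75} J.~Dyer and E.~Formanek, The automorphism group of a free group is complete, \emph{J. London Math. Soc.} (2) 11 (1975).

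\bibitem{ER63} P.~Erd\H{o}s and A.~R\'enyi, Asymmetric graphs, \emph{Acta Math. Acad. Sci. Hungar.} 14 (1963).

\bibitem{F14} N.~J.~Fullarton, On the number of outer automorphisms of the automorphism group of a right-angled Artin group, arXiv:1306.6549.

\bibitem{GKM08} T.~Gelander, A.~Karlsson and G.~A.~Margulis, Superrigidity, generalized harmonic maps and uniformly convex spaces, \emph{Geom. Funct. Anal.} 17 (2008).

\bibitem{H17} J.~Huang, Quasi-isometric classification of right-angled Artin groups I: the finite out case, \emph{Geom. Topol.} 21 (2017).

\bibitem{H18} J.~Huang, Commensurability of groups quasi-isometric to RAAGs, \emph{Invent. Math.} 213 (2018).

\bibitem{HK18} J.~Huang and B.~Kleiner, Groups quasi-isometric to right-angled Artin groups, \emph{Duke Math. J.} 167 (2018); arXiv:1601.00946.

\bibitem{Hu21} S.~Hughes, Graphs and complexes of lattices, arXiv:2104.13728.

\bibitem{Hul70} J.~A.~Hulse, Automorphism towers of polycyclic groups, \emph{J. Algebra} 16 (1970).

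\bibitem{L95} M.~Laurence, A generating set for the automorphism group of a graph group, \emph{J. London Math. Soc.} (2) 52 (1995).

\bibitem{M06} N.~Monod, Superrigidity for irreducible lattices and geometric splitting, \emph{J. Amer. Math. Soc.} 19 (2006).

\bibitem{S89} H.~Servatius, Automorphisms of graph groups, \emph{J. Algebra} 126 (1989).

\bibitem{T85} S.~Thomas, The automorphism tower problem, \emph{Proc. Amer. Math. Soc.} 95 (1985).

\bibitem{W39} H.~Wielandt, Eine Verallgemeinerung der invarianten Untergruppen, \emph{Math. Z.} 45 (1939).

\end{thebibliography}
\end{document}
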